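\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ke}{\mathcal K_e}
\newcommand{\Wulff}[1]{\left[#1\right]}

\title[$L_p$ inequalities for planar fractional perimeters]
{On the $L_p$ Brunn--Minkowski inequality\\ for planar fractional perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 52A10, 52A22, 26D15}
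\keywords{$L_p$ addition, fractional perimeter, chord integral,
Brunn--Minkowski inequality, chord Minkowski problem}

\begin{document}

\begin{abstract}
For $0<s<1$ and $p\geq0$, we prove that the fractional $s$-perimeter
satisfies the $L_p$ Brunn--Minkowski inequality on origin-symmetric planar
convex bodies exactly when $p\geq s$, with equality only for dilates.
The same threshold decides uniqueness in the planar even $L_p$ chord
Minkowski problem of index $q=1-s$. Below the threshold, both the
inequality and uniqueness fail in every dimension. In particular, for
$0<q<1$, an origin-symmetric convex body is not in general determined by its
cone-chord measure. This answers a question of Lutwak, Xi, Yang, and Zhang
for these measures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Volume and perimeter both satisfy Brunn--Minkowski inequalities; see
\cite{Schneider}. They behave very differently once Minkowski addition is
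replaced by $L_p$ addition with $p<1$. For the area of origin-symmetric
planar bodies, B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ} showed
that the inequality survives down to $p=0$, and a proof for volume in all
dimensions is given in the recent preprint \cite{OpenAI}. The planar
perimeter, on the other hand, is Minkowski linear, and no $p<1$ is
admissible. In this paper we find the critical exponent for the natural
family of functionals lying between the two.

For $0<s<1$, the fractional perimeter of a convex body $K\subset\R^n$ is
\[
 P_s(K)=\int_K\int_{\R^n\setminus K}\frac{\dd y\dd x}{|x-y|^{n+s}};
\]
see \cite{CRS,Ludwig}. After normalization, it tends to volume as $s\to0$
and to surface area as $s\to1$. It is a constant multiple of the chord
integral
\begin{equation}\label{eq:def-iq}
 I_q(K)=\frac1{n\omega_n}\int_{\Sn}\int_{u^\perp}X_K(y,u)^q\dd y\dd u,
 \qquad q=1-s.
\end{equation}
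Here $X_K(y,u)$ is the length of $K\cap(y+\R u)$, and $\omega_n$ is the
volume of the unit ball. We work with $I_q$, which is homogeneous of degree
\[
 d=n+q-1.
\]
Lutwak, Xi, Yang, and Zhang \cite{LXYZ} identified the differential of
$I_q$ as a measure $F_q(K,\cdot)$ on the sphere, called the chord measure.
Its $L_p$ version is
\[
 F_{p,q}(K,\cdot)=h_K^{1-p}F_q(K,\cdot),
\]
where $h_K$ is the support function, and $F_{0,q}/d$ is the cone-chord
measure. The $L_p$ chord Minkowski problem asks for a body with prescribed
$F_{p,q}$. At the end of the introduction of \cite{LXYZ}, uniqueness for
chord and cone-chord measures is singled out as an important open problem.

Let $\Ke^n$ denote the class of origin-symmetric convex bodies in $\R^n$
with interior points. The Wulff shape of a positive continuous function
$\phi$ on $\Sn$ is
\[
 \Wulff{\phi}=\bigcap_{u\in\Sn}\{x\in\R^n:\langle x,u\rangle\leq\phi(u)\}.
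\]
For $a,b>0$ and $0\leq\lambda\leq1$, put
$M_p^\lambda(a,b)=((1-\lambda)a^p+\lambda b^p)^{1/p}$ if $p>0$, and
$M_0^\lambda(a,b)=a^{1-\lambda}b^\lambda$. The $L_p$ combination of
$K,L\in\Ke^n$ is
\[
 (1-\lambda)\mathbin{\cdot}K+_p\lambda\mathbin{\cdot}L
 =\Wulff{M_p^\lambda(h_K,h_L)}.
\]
The inequality behind the uniqueness question is
\begin{equation}\label{eq:main-bm}
 I_q\bigl((1-\lambda)\mathbin{\cdot}K+_p\lambda\mathbin{\cdot}L\bigr)^{1/d}
 \geq M_p^\lambda\bigl(I_q(K)^{1/d},I_q(L)^{1/d}\bigr).
\end{equation}
It becomes stronger as $p$ decreases.

Existence for the $L_p$ chord Minkowski problem has been studied in
\cite{LXYZ,XYZZ,GXZ,Qin}, and nonuniqueness for negative $p$ in \cite{Li}.
Brunn--Minkowski inequalities for chord integrals are very recent; see Li,
Wan, and Zhang \cite{LWZ} and Liu, Lu, and Sun \cite{LLS1,LLS2}. The
logarithmic inequalities for chord integrals in \cite{LLS1} use their
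representation as Riesz energies, which requires $q>1$. For $0<q<1$, the
closest result is that of \cite{LLS2}, where \eqref{eq:main-bm} is proved
for $p=1$ in every dimension, together with its equality condition and
uniqueness for chord measures. To our knowledge, \eqref{eq:main-bm} was not
known to hold for any $p<1$ when $0<q<1$, even in the plane.

Our first theorem gives the exact planar range.

\begin{theorem}\label{thm:main}
Let $0<q<1$ and $p\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\geq1-q$, then \eqref{eq:main-bm} holds for all $K,L\in\Ke^2$
and $0\leq\lambda\leq1$. For $0<\lambda<1$, equality holds if and only if
$K$ and $L$ are dilates.
\item If $p<1-q$, then in every dimension $n\geq2$ there are
origin-symmetric parallelotopes for which \eqref{eq:main-bm} fails at
$\lambda=1/2$.
\end{enumerate}
\end{theorem}

Thus the critical exponent for the planar fractional $s$-perimeter is $p=s$.
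Uniqueness has the same threshold.

\begin{theorem}\label{thm:uniqueness}
Let $0<q<1$ and $p\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $p\geq1-q$ and that $K,L\in\Ke^2$ satisfy
$F_{p,q}(K,\cdot)=F_{p,q}(L,\cdot)$. Then $K=L$ if $p\neq1+q$, and $K,L$
are dilates if $p=1+q$.
\item If $p<1-q$, then for every $n\geq2$ there are $K,L\in\Ke^n$, not
dilates of each other, such that $F_{p,q}(K,\cdot)=F_{p,q}(L,\cdot)$. One
of them can be taken smooth with positive curvature.
\end{enumerate}
\end{theorem}

The case $p=0$ of Theorem~\ref{thm:uniqueness}\,(ii) settles the question
of \cite{LXYZ} for cone-chord measures with $0<q<1$, in the negative and in
all dimensions. The positive statements are new for $1-q\leq p<1$. They are
planar: we do not decide whether they hold in this range when $n\geq3$.

We follow the method by which Tao \cite{Tao} found the sharp $L_p$ range
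for planar dual quermassintegrals. He writes the second variation as a
quadratic form on the circle and controls it on short intervals by
comparison with solutions of $\sigma''+\sigma=0$. He then obtains
sharpness from parallelograms whose generating directions are almost
parallel. A chord integral is nonlocal, and we apply the comparison not to
$I_q$ itself but to each of the areas $|K\setminus(K+z)|$, of which $I_q$ is
a superposition. The second variation of such an area is carried by two
arcs of normals, each shorter than $\pi$. The endpoints of an arc move
with a common velocity, and this velocity supplies the comparison
solution. The result is a Bonnesen-type inequality for $I_q$. The use of
Bonnesen's inequality for planar uniqueness problems goes back to Gage
\cite{Gage} and to \cite{BLYZ}. Here an elementary two-point estimate turns
it directly into the $L_{1-q}$ Minkowski inequality, including the equality
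case. Tao's parallelograms show that the exponent cannot be lowered.

Section~\ref{sec:prelim} recalls the facts about chord integrals and chord
measures that we use. Section~\ref{sec:concavity} contains the second
variation and the comparison argument. Sections~\ref{sec:positive}
and~\ref{sec:negative} deal with $p\geq1-q$ and $p<1-q$, respectively.
Section~\ref{sec:uniqueness} is devoted to the chord Minkowski problem and
concludes the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<q<1$. Our reference for convex geometry is
\cite{Schneider}. We write $|K|$ for volume and $S(K,\cdot)$ for the
surface area measure, which depends weakly continuously on $K$. If
$K=\Wulff{\phi}$, then $h_K\leq\phi$, with equality $S(K,\cdot)$-almost
everywhere. A body is of class $C^\infty_+$ if its boundary is smooth with
positive curvature. Every convex body is a Hausdorff limit of such bodies,
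and they can be chosen origin-symmetric if the given body is.

For a compact convex set $K$ and $z\in\R^n$, let
\[
 D_z(K)=|K\setminus(K+z)|=|K|-|K\cap(K+z)|.
\]
Slicing by lines parallel to $u\in\Sn$ gives
\begin{equation}\label{eq:slicing}
 D_{tu}(K)=\int_{u^\perp}\min\{X_K(y,u),|t|\}\dd y.
\end{equation}
The quantity $D_z(K)$ is continuous in $(z,K)$, and
\begin{equation}\label{eq:domination}
 D_z(K)\leq C\min\{1,|z|\},
\end{equation}
where $C$ depends only on $n$ and on a bound for the diameter of $K$. Since
\begin{equation}\label{eq:mellin}
 \int_0^\infty\min\{X,t\}\,t^{q-2}\dd t=\frac{X^q}{q(1-q)},
 \qquad X\geq0,
\end{equation}
integration in polar coordinates yields
\begin{equation}\label{eq:superposition}
 I_q(K)=\frac{q(1-q)}{n\omega_n}\int_{\R^n}D_z(K)\,|z|^{q-1-n}\dd z
 =\frac{q(1-q)}{n\omega_n}\,P_{1-q}(K).
\end{equation}
Hence $I_q$ is continuous on compact convex sets, and it vanishes exactly
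on those without interior points. By \eqref{eq:def-iq}, it is monotone
under inclusion and invariant under isometries.

Let $K$ be a convex body, and let $\nu_K$ be its Gauss map. For
$x\in\partial K$, put $\rho_x(u)=\max\{r\geq0:x+ru\in K\}$. The chord
measure of a Borel set $\eta\subset\Sn$ is
\begin{equation}\label{eq:chord-measure}
 F_q(K,\eta)=\frac{2q}{n\omega_n}\int_{\nu_K^{-1}(\eta)}
 \int_{\{\rho_x>0\}}\rho_x(u)^{q-1}\dd u\dd\mathcal H^{n-1}(x).
\end{equation}
It is absolutely continuous with respect to $S(K,\cdot)$, and it is even
when $K\in\Ke^n$. We use the following theorem of \cite{LXYZ}. The measure
$F_q(K,\cdot)$ is finite. If $K$ contains the origin in its interior, $f$ is
continuous on $\Sn$, and continuous functions $\phi_\tau$ satisfy
$\phi_\tau=h_K+\tau f+o(\tau)$ uniformly, then
\begin{equation}\label{eq:first-variation}
 \frac{\mathrm d}{\mathrm d\tau}I_q\bigl(\Wulff{\phi_\tau}\bigr)\Big|_{\tau=0}
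 =\int_{\Sn}f\dd F_q(K,\cdot).
\end{equation}
Taking $f=h_K$ shows that
\begin{equation}\label{eq:cone-chord}
 G_K=\frac{h_K\,F_q(K,\cdot)}{d\,I_q(K)}
\end{equation}
is a probability measure. It does not change when $K$ is dilated, and
$F_{p,q}(K,\cdot)$ is homogeneous of degree $d-p$ in $K$.

In the plane, put $e_\theta=(\cos\theta,\sin\theta)$ and
$e_\theta^\perp=(-\sin\theta,\cos\theta)$. We regard support functions as
Lipschitz functions of $\theta$, and primes on functions of $\theta$ denote
angular derivatives. The area of a planar convex body with support
function $h$ is $\frac12\int_0^{2\pi}(h^2-h'^2)\dd\theta$. Therefore, if
$K_\lambda=(1-\lambda)K_0+\lambda K_1$ and $\psi=h_{K_1}-h_{K_0}$, then
$|K_\lambda|$ is a quadratic polynomial in $\lambda$, and
\begin{equation}\label{eq:area-second}
 \frac{\mathrm d^2}{\mathrm d\lambda^2}|K_\lambda|
 =\int_0^{2\pi}(\psi^2-\psi'^2)\dd\theta.
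\end{equation}

\section{Concavity along Minkowski segments}\label{sec:concavity}

In this section $n=2$, and no symmetry is assumed. We first record the
comparison principle, then compute the second variation of $D_z$, and
finally pass to arbitrary convex bodies.

\begin{lemma}\label{lem:comparison}
Let $0<\beta-\alpha\leq\pi$, and let $\psi$ be Lipschitz on
$[\alpha,\beta]$. If $\sigma''+\sigma=0$ and $\sigma=\psi$ at $\alpha$ and
$\beta$, then
\[
 \int_\alpha^\beta(\psi'^2-\psi^2)\dd\theta
 \geq\sigma(\beta)\sigma'(\beta)-\sigma(\alpha)\sigma'(\alpha).
\]
\end{lemma}

\begin{proof}
The function $\zeta=\psi-\sigma$ vanishes at both endpoints. Integration by
parts gives
\[
 \int_\alpha^\beta(\sigma'\zeta'-\sigma\zeta)\dd\theta=0,
 \qquad
 \int_\alpha^\beta(\sigma'^2-\sigma^2)\dd\theta
 =\bigl[\sigma\sigma'\bigr]_\alpha^\beta.
\]
The difference of the two sides of the asserted inequality is therefore
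$\int_\alpha^\beta(\zeta'^2-\zeta^2)\dd\theta$. This is nonnegative, since
the first Dirichlet eigenvalue of the interval is
$\pi^2/(\beta-\alpha)^2\geq1$.
\end{proof}

\begin{lemma}\label{lem:second-variation}
Let $K_0,K_1$ be of class $C^\infty_+$, let
$K_\lambda=(1-\lambda)K_0+\lambda K_1$, and let $z\neq0$. Suppose that
$0<\lambda_0<1$ and $|K_{\lambda_0}\cap(K_{\lambda_0}+z)|>0$. Then
$\lambda\mapsto D_z(K_\lambda)$ is smooth near $\lambda_0$, and its second
derivative at $\lambda_0$ is nonpositive.
\end{lemma}

\begin{proof}
After a rotation, $z=(0,t)$ with $t>0$. Write
\[
 \psi=h_{K_1}-h_{K_0},\qquad h_\lambda=h_{K_0}+\lambda\psi,\qquad
 R_\lambda=h_\lambda+h_\lambda''>0.
\]
The boundary point of $K_\lambda$ with outer normal $e_\theta$ is
$x_\lambda(\theta)=h_\lambda e_\theta+h_\lambda'e_\theta^\perp$, and
\begin{equation}\label{eq:velocities}
 \partial_\theta x_\lambda=R_\lambda e_\theta^\perp,
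 \qquad
 \partial_\lambda x_\lambda=\psi e_\theta+\psi'e_\theta^\perp.
\end{equation}

\textbf{Step 1.} The two end arcs.
Describe $K_\lambda$ by $a_\lambda(\xi)\leq y\leq b_\lambda(\xi)$, where
$(\xi,y)$ are Cartesian coordinates. The chord length
$w_\lambda=b_\lambda-a_\lambda$ is strictly concave and vanishes at the
ends of its interval of definition. For $\lambda$ near $\lambda_0$, the
hypothesis gives $\max w_\lambda>t$. Thus $w_\lambda=t$ at exactly two
points $\xi_-<\xi_+$, and
\[
 \partial_\xi w_\lambda(\xi_-)>0>\partial_\xi w_\lambda(\xi_+).
\]
By the implicit function theorem, $\xi_\pm$ are smooth in $\lambda$.

The part of $\partial K_\lambda$ where $\xi\geq\xi_+$ has normal angles in
an interval $[\alpha,\beta]$ with $-\pi<\alpha<0<\beta<\pi$. At $\xi_+$,
the slopes of $b_\lambda$ and $a_\lambda$ are $-\cot\beta$ and
$-\cot\alpha$, so
\[
 0>\partial_\xi w_\lambda(\xi_+)=\cot\alpha-\cot\beta
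 =\frac{\sin(\beta-\alpha)}{\sin\alpha\,\sin\beta}.
\]
The denominator is negative, and hence $\beta-\alpha<\pi$. Rotation by
$\pi$ gives the same conclusion for the part where $\xi\leq\xi_-$. We call
these two intervals of normal angles the end arcs. The endpoints of either
end arc $[\alpha,\beta]$ are smooth in $\lambda$ and satisfy
\begin{equation}\label{eq:end-arc}
 0<\beta-\alpha<\pi,
 \qquad
 x_\lambda(\beta)-x_\lambda(\alpha)=\pm z.
\end{equation}

\textbf{Step 2.} The first variation.
By \eqref{eq:velocities}, the boundary moves with normal velocity $\psi$.
On the upper graph, this means that
$\partial_\lambda b_\lambda=\psi/\sin\theta$, while
$|\mathrm d\xi|=R_\lambda\sin\theta\dd\theta$. On the lower graph,
$-\partial_\lambda a_\lambda=\psi/|\sin\theta|$ and
$|\mathrm d\xi|=R_\lambda|\sin\theta|\dd\theta$. Now
\[
 |K_\lambda\cap(K_\lambda+z)|=\int_{\xi_-}^{\xi_+}(w_\lambda-t)\dd\xi,
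\]
and the integrand vanishes at $\xi_\pm$. The derivative of this area is
therefore the integral of $\psi R_\lambda$ over the complement of the end
arcs. The derivative of $|K_\lambda|$ is the integral of $\psi R_\lambda$
over the whole circle. Subtracting, we find
\begin{equation}\label{eq:dz-first}
 \frac{\mathrm d}{\mathrm d\lambda}D_z(K_\lambda)
 =\sum_{[\alpha,\beta]}\int_\alpha^\beta\psi R_\lambda\dd\theta,
\end{equation}
where the sum runs over the two end arcs.

\textbf{Step 3.} The second variation.
Fix an end arc, and let a dot denote differentiation in $\lambda$. By
\eqref{eq:end-arc}, the points $x_\lambda(\alpha)$ and $x_\lambda(\beta)$
have the same velocity $v\in\R^2$. According to \eqref{eq:velocities},
\[
 v=\psi(\gamma)e_\gamma
 +\bigl(\psi'(\gamma)+R_\lambda(\gamma)\dot\gamma\bigr)e_\gamma^\perp
 \qquad\text{for }\gamma=\alpha\text{ and }\gamma=\beta.
\]
Put $\sigma(\theta)=\langle v,e_\theta\rangle$. Then $\sigma''+\sigma=0$,
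and at both endpoints
\[
 \sigma(\gamma)=\psi(\gamma),
 \qquad
 \sigma'(\gamma)=\psi'(\gamma)+R_\lambda(\gamma)\dot\gamma.
\]
Using $\partial_\lambda R_\lambda=\psi+\psi''$ and integrating by parts, we
obtain
\begin{align*}
 \frac{\mathrm d}{\mathrm d\lambda}\int_\alpha^\beta\psi R_\lambda\dd\theta
 &=\int_\alpha^\beta\psi(\psi+\psi'')\dd\theta
 +\psi(\beta)R_\lambda(\beta)\dot\beta
 -\psi(\alpha)R_\lambda(\alpha)\dot\alpha\\
 &=\int_\alpha^\beta(\psi^2-\psi'^2)\dd\theta
 +\bigl[\sigma\sigma'\bigr]_\alpha^\beta.
\end{align*}
By Lemma~\ref{lem:comparison}, the last expression is nonpositive. In view
of \eqref{eq:dz-first}, this proves the lemma.
\end{proof}

When $K_\lambda$ and its translate do not overlap, $D_z(K_\lambda)$ is just
the area. This is the only possible obstruction to concavity.

\begin{proposition}\label{prop:concavity}
Let $K_0,K_1$ be planar convex bodies, and let
$K_\lambda=(1-\lambda)K_0+\lambda K_1$. If $|K_\lambda|$ is concave in
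$\lambda\in[0,1]$, then so are $D_z(K_\lambda)$, for every $z\in\R^2$, and
$I_q(K_\lambda)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We may assume that $z\neq0$. For any pair $K_0,K_1$, let
$\kappa$ be the positive part of the constant in \eqref{eq:area-second}. We
claim that
\[
 E(\lambda)=D_z(K_\lambda)-\kappa\lambda^2/2
\]
is concave whenever $K_0,K_1$ are of class $C^\infty_+$.

For each $\lambda_0\in(0,1)$, there is a smooth function $\Psi$ near
$\lambda_0$ such that
\begin{equation}\label{eq:barrier}
 \Psi\geq E,\qquad \Psi(\lambda_0)=E(\lambda_0),\qquad
 \Psi''(\lambda_0)\leq0.
\end{equation}
Indeed, if $|K_{\lambda_0}\cap(K_{\lambda_0}+z)|>0$, then $\Psi=E$ works by
Lemma~\ref{lem:second-variation}. Otherwise, take
$\Psi(\lambda)=|K_\lambda|-\kappa\lambda^2/2$.

Suppose that the continuous function $E$ is not concave. For small
$\delta>0$, the function $E-\delta\lambda^2$ then lies strictly below one
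of its chords at some point. Hence there is an affine function $\ell$ for
which $E-\delta\lambda^2-\ell$ has a local minimum at some
$\lambda_0\in(0,1)$. By \eqref{eq:barrier}, $\Psi-\delta\lambda^2-\ell$ also
has a local minimum there. This forces $\Psi''(\lambda_0)\geq2\delta$, a
contradiction.

\textbf{Step 2.} Now let $K_0,K_1$ be as in the statement, so that
$\kappa=0$, and approximate them by bodies of class $C^\infty_+$. The
constant in \eqref{eq:area-second} is a linear combination of $|K_0|$,
$|K_{1/2}|$, and $|K_1|$. Therefore the numbers $\kappa$ of the
approximating pairs tend to zero. Passing to the limit in Step~1 shows that
$D_z(K_\lambda)$ is concave. The assertion for $I_q$ follows from
\eqref{eq:superposition}.
\end{proof}

\section{\texorpdfstring{The case $p\geq1-q$}{The case p >= 1-q}}
\label{sec:positive}

We remain in the plane, so $d=1+q$. Define
\begin{equation}\label{eq:def-varphi}
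 \varphi(t)=\frac{t^{-q}+qt}{1+q},\qquad t>0.
\end{equation}
This function is strictly convex, tends to infinity at $0$ and at $\infty$,
and takes its minimum value $1$ at $t=1$. The following is the
Bonnesen-type inequality announced in the introduction.

\begin{proposition}\label{prop:bonnesen}
Let $K,L\in\Ke^2$ satisfy $I_q(K)=I_q(L)$, and put $f=h_L/h_K$. Then
\begin{equation}\label{eq:bonnesen}
 \varphi(f(u))\leq\int_{\mathbb S^1}f\dd G_K
 \qquad\text{for every }u\in\mathbb S^1.
\end{equation}
\end{proposition}

\begin{proof}
After a common dilation, $I_q(K)=I_q(L)=1$. Fix $u=e_{\theta_0}$, and set
\[
 t=f(u),\qquad m=\int_{\mathbb S^1}f\dd G_K,\qquad
 K_\lambda=(1-\lambda)K+\lambda t^{-1}L.
\]
The function $\psi=t^{-1}h_L-h_K$ vanishes at $\theta_0$ and is
$\pi$-periodic. Apply Lemma~\ref{lem:comparison} with $\sigma=0$ on
$[\theta_0,\theta_0+\pi]$. Together with \eqref{eq:area-second}, it shows
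that $|K_\lambda|$ is concave. By Proposition~\ref{prop:concavity},
$I_q(K_\lambda)$ is concave as well, so it lies below its tangent line at
$\lambda=0$. By \eqref{eq:first-variation} and \eqref{eq:cone-chord},
\[
 t^{-1-q}-1=I_q(K_1)-I_q(K_0)
 \leq\int_{\mathbb S^1}\psi\dd F_q(K,\cdot)=(1+q)\Bigl(\frac mt-1\Bigr).
\]
Multiplying by $t$ gives $t^{-q}+qt\leq(1+q)m$, which is
\eqref{eq:bonnesen}.
\end{proof}

The critical exponent emerges from the next lemma.

\begin{lemma}\label{lem:two-point}
Let $G$ be a probability measure, and let $f$ be a positive integrable
function with mean $m=\int f\dd G$. If $\varphi(f)\leq m$ everywhere, then
\[
 \int f^{1-q}\dd G\geq1,
\]
with equality if and only if $f\equiv1$.
\end{lemma}

\begin{proof}
Since $\varphi\geq1$, we have $m\geq1$. If $m=1$, then $f\equiv1$. Assume
that $m>1$, and let $r<1<R$ be the two solutions of $\varphi(t)=m$. Then
$r\leq f\leq R$. On $[r,R]$, the concave function $t^{1-q}$ lies above its
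chord, so
\begin{equation}\label{eq:chord-bound}
 \int f^{1-q}\dd G\geq\frac{(R-m)r^{1-q}+(m-r)R^{1-q}}{R-r}.
\end{equation}
The equations $\varphi(r)=\varphi(R)=m$ give
\[
 R-m=\frac{R-R^{-q}}{1+q},\qquad
 m-r=\frac{r^{-q}-r}{1+q},\qquad
 r^{-q}-R^{-q}=q(R-r).
\]
Consequently, the numerator in \eqref{eq:chord-bound} equals
\[
 \frac{rR\,(r^{-q}-R^{-q})+(rR)^{-q}(R-r)}{1+q}=(R-r)\,\varphi(rR),
\]
and we obtain $\int f^{1-q}\dd G\geq\varphi(rR)$.

It remains to see that $rR\neq1$. If $r=e^{-\tau}$ and $R=e^\tau$ with
$\tau>0$, then the identity $r^{-q}-R^{-q}=q(R-r)$ becomes
$\sinh(q\tau)=q\sinh\tau$. This is impossible, because $\sinh$ is strictly
convex on $[0,\infty)$, vanishes at zero, and $0<q<1$. Hence
$\varphi(rR)>1$.
\end{proof}

We now obtain the $L_p$ Minkowski inequality.

\begin{theorem}\label{thm:minkowski}
Let $p\geq1-q$ and $K,L\in\Ke^2$. Then
\begin{equation}\label{eq:minkowski}
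 \int_{\mathbb S^1}\Bigl(\frac{h_L}{h_K}\Bigr)^p\dd G_K
 \geq\Bigl(\frac{I_q(L)}{I_q(K)}\Bigr)^{p/(1+q)},
\end{equation}
with equality if and only if $K$ and $L$ are dilates.
\end{theorem}

\begin{proof}
Both sides are homogeneous of degree $p$ in $L$, so we may assume that
$I_q(L)=I_q(K)$. Put $f=h_L/h_K$. Jensen's inequality,
Proposition~\ref{prop:bonnesen}, and Lemma~\ref{lem:two-point} give
\[
 \int_{\mathbb S^1}f^p\dd G_K
 \geq\Bigl(\int_{\mathbb S^1}f^{1-q}\dd G_K\Bigr)^{p/(1-q)}\geq1.
\]
Equality forces $f\equiv1$ on the whole circle, that is, $L=K$. The
converse is clear.
\end{proof}

\begin{remark}\label{rem:dilation-position}
Symmetry was used only to show that $|K_\lambda|$ is concave in the proof
of Proposition~\ref{prop:bonnesen}. For arbitrary planar convex bodies, let
$r_0$ and $R_0$ be the inradius and circumradius of $L$ relative to $K$.
The classical Bonnesen inequality \cite[Section~4]{BLYZ} says that the
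area of $(1-\lambda)K+\lambda t^{-1}L$ is concave in $\lambda$ whenever
$r_0\leq t\leq R_0$. Hence Theorem~\ref{thm:minkowski} also holds without
symmetry, provided that $K$ and $L$ contain the origin in their interiors
and $r_0K\subset L\subset R_0K$. This is the dilation position of Xi and
Leng \cite{XiLeng}.
\end{remark}

The passage from \eqref{eq:minkowski} to \eqref{eq:main-bm} is the usual
one; compare \cite{BLYZ}.

\begin{proposition}\label{prop:bm}
Let $p\geq1-q$, $K,L\in\Ke^2$, and $0<\lambda<1$. Then \eqref{eq:main-bm}
holds, with equality if and only if $K$ and $L$ are dilates.
\end{proposition}

\begin{proof}
Let $M=(1-\lambda)\mathbin{\cdot}K+_p\lambda\mathbin{\cdot}L$. The identity
$h_M^p=(1-\lambda)h_K^p+\lambda h_L^p$ holds $S(M,\cdot)$-almost
everywhere, and hence $G_M$-almost everywhere. Applying
Theorem~\ref{thm:minkowski} to the pairs $(M,K)$ and $(M,L)$, we get
\begin{align*}
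 1&=(1-\lambda)\int_{\mathbb S^1}\Bigl(\frac{h_K}{h_M}\Bigr)^p\dd G_M
 +\lambda\int_{\mathbb S^1}\Bigl(\frac{h_L}{h_M}\Bigr)^p\dd G_M\\
 &\geq\frac{(1-\lambda)I_q(K)^{p/d}+\lambda I_q(L)^{p/d}}{I_q(M)^{p/d}}.
\end{align*}
This is \eqref{eq:main-bm}. In the case of equality, both $K$ and $L$ are
dilates of $M$. Conversely, dilates give equality by homogeneity.
\end{proof}

\section{\texorpdfstring{The case $0\leq p<1-q$}{The case p < 1-q}}
\label{sec:negative}

From now on, $n\geq2$ is arbitrary. Let $e_1,\dots,e_n$ be the standard
basis, and put
\[
 A_\varepsilon(x',x_n)=(x',\varepsilon x_n),
 \qquad
 T(K)=\int_{e_n^\perp}X_K(y,e_n)^q\dd y.
\]
The functional $T$ governs the chord integral of a thin body.

\begin{lemma}\label{lem:thin}
There is a constant $c(n,q)>0$ such that every convex body $K\subset\R^n$
satisfies
\[
 \lim_{\varepsilon\downarrow0}\varepsilon^{-q}I_q(A_\varepsilon K)
 =c(n,q)\,T(K).
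\]
\end{lemma}

\begin{proof}
We have $D_z(A_\varepsilon K)=\varepsilon D_{A_\varepsilon^{-1}z}(K)$.
Substituting $z=\varepsilon\zeta$ in \eqref{eq:superposition} gives
\[
 \varepsilon^{-q}I_q(A_\varepsilon K)
 =\frac{q(1-q)}{n\omega_n}\int_{\R^n}
 D_{(\varepsilon\zeta',\zeta_n)}(K)\,|\zeta|^{q-1-n}\dd\zeta.
\]
For $\varepsilon\leq1$, the integrand is at most
$C\min\{1,|\zeta|\}|\zeta|^{q-1-n}$ by \eqref{eq:domination}, and this
function is integrable. We may therefore put $\varepsilon=0$ in the limit.
The integral of $|\zeta|^{q-1-n}$ over $\zeta'\in\R^{n-1}$ is a positive
multiple of $|\zeta_n|^{q-2}$. The result now follows from
\eqref{eq:slicing} and \eqref{eq:mellin}.
\end{proof}

For $a,b>0$, consider the parallelotope
\[
 Q(a,b)=a[-e_1-e_n,\,e_1+e_n]+b[-e_1+e_n,\,e_1-e_n]
 +\sum_{i=2}^{n-1}[-e_i,e_i].
\]
For $n=2$, the bodies $A_\varepsilon Q(1+t,1-t)$ are, up to a dilation, the
parallelograms of \cite[Section~4]{Tao}.

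\begin{proposition}\label{prop:counterexample}
Let $0\leq p<1-q$. There are origin-symmetric parallelotopes
$K_+,K_-,M\subset\R^n$ with the same facet normals such that
\begin{equation}\label{eq:facet-means}
 h_M=M_p^{1/2}(h_{K_+},h_{K_-})\quad\text{at each facet normal},
\end{equation}
and
\begin{equation}\label{eq:strict}
 I_q(M)<I_q(K_+)=I_q(K_-).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $0<t<1$ and $\varepsilon>0$, put
$c=M_p^{1/2}(1+t,1-t)$ and
\[
 K_\pm=A_\varepsilon Q(1\pm t,1\mp t),
 \qquad
 M=A_\varepsilon Q(c,c).
\]
A facet normal of a parallelotope is orthogonal to all but one of the
generating segments. The support function at that normal is therefore
proportional to the length of the remaining segment. This gives
\eqref{eq:facet-means}. The reflection $x_n\mapsto-x_n$ exchanges $K_+$ and
$K_-$, so their chord integrals agree.

\textbf{Step 2.} Let $a\geq b$. Over a point $y$ with $|y_1|\leq a+b$ and
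$|y_i|\leq1$ for $2\leq i\leq n-1$, the chord of $Q(a,b)$ parallel to $e_n$
has length $2\min\{2b,\,a+b-|y_1|\}$. Hence
\[
 T(Q(a,b))=2^{n-1+q}(2b)^q\Bigl(a-b+\frac{2b}{1+q}\Bigr).
\]
Combining this with Lemma~\ref{lem:thin}, we obtain
\begin{equation}\label{eq:thin-ratio}
 \lim_{\varepsilon\downarrow0}\frac{I_q(K_+)}{I_q(M)}
 =\frac{(1-t)^q(1+qt)}{c^{1+q}}.
\end{equation}
As $t\downarrow0$,
\[
 (1-t)^q(1+qt)=1-\frac{q(1+q)}2t^2+O(t^3),
 \qquad
 c^{1+q}=1-\frac{(1-p)(1+q)}2t^2+O(t^4).
\]
Since $1-p>q$, the right-hand side of \eqref{eq:thin-ratio} exceeds $1$ for
small $t>0$. We fix such a $t$ and then take $\varepsilon$ small enough to
get \eqref{eq:strict}.
\end{proof}

\begin{remark}
For the dual quermassintegrals treated in \cite{Tao}, the loss caused by
passing from the rhombus to the parallelogram is $o(t^2)$ in the thin
limit, which excludes every $p<1$. Here this loss is of order exactly
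$t^2$, and its coefficient produces the threshold $1-q$.
\end{remark}

\section{Uniqueness and nonuniqueness}\label{sec:uniqueness}

Above the threshold, uniqueness is a consequence of the equality condition
in the Minkowski inequality.

\begin{proposition}\label{prop:unique}
Let $p\geq1-q$, and let $K,L\in\Ke^2$ satisfy
$F_{p,q}(K,\cdot)=F_{p,q}(L,\cdot)$. Then $L=cK$ for some $c>0$, and $c=1$
unless $p=1+q$.
\end{proposition}

\begin{proof}
By \eqref{eq:cone-chord} and Theorem~\ref{thm:minkowski},
\begin{align*}
 I_q(L)&=\frac1d\int_{\mathbb S^1}h_L^p\dd F_{p,q}(L,\cdot)
 =\frac1d\int_{\mathbb S^1}h_L^p\dd F_{p,q}(K,\cdot)\\
 &=I_q(K)\int_{\mathbb S^1}\Bigl(\frac{h_L}{h_K}\Bigr)^p\dd G_K
 \geq I_q(K)^{1-p/d}I_q(L)^{p/d}.
\end{align*}
Thus $I_q(L)^{1-p/d}\geq I_q(K)^{1-p/d}$. Exchanging $K$ and $L$ gives the
opposite inequality, so equality holds in \eqref{eq:minkowski}. Hence
$L=cK$, and the homogeneity of $F_{p,q}$ gives $c^{d-p}=1$.
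\end{proof}

Below the threshold, we show that a smooth approximation of the body $M$
from Proposition~\ref{prop:counterexample} does not minimize the associated
variational problem. A minimizer will then be a second solution.

\begin{proposition}\label{prop:nonunique}
Let $n\geq2$ and $0\leq p<1-q$. There are $N,K\in\Ke^n$, with $N$ of class
$C^\infty_+$ and $K$ not a dilate of $N$, such that
$F_{p,q}(K,\cdot)=F_{p,q}(N,\cdot)$.
\end{proposition}

\begin{proof}
For $N\in\Ke^n$ and a positive continuous function $f$ on $\Sn$, write
\[
 \|f\|_{p,N}=\Bigl(\int_{\Sn}f^p\dd G_N\Bigr)^{1/p}\quad(p>0),
 \qquad
 \|f\|_{0,N}=\exp\int_{\Sn}\log f\dd G_N,
\]
and define
\[
 \Phi_N(K)=\log\|h_K/h_N\|_{p,N}-\frac1d\log\frac{I_q(K)}{I_q(N)},
 \qquad K\in\Ke^n.
\]
The functional $\Phi_N$ is continuous and invariant under dilations of $K$,
and $\Phi_N(N)=0$.

\textbf{Step 1.} The choice of $N$.
Take $K_\pm$ and $M$ from Proposition~\ref{prop:counterexample}, and let
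$N_j\in\Ke^n$ be bodies of class $C^\infty_+$ converging to $M$. We first
check that $G_{N_j}(\eta)\to0$ for every closed set $\eta\subset\Sn$
containing no facet normal of $M$. Put $q'=q/2$ and
$\vartheta=(1-q)/(1-q')\in(0,1)$. H\"older's inequality in
\eqref{eq:chord-measure} gives
\[
 F_q(N_j,\eta)\leq C(n,q)\,
 F_{q'}(N_j,\Sn)^\vartheta\,S(N_j,\eta)^{1-\vartheta}.
\]
By \eqref{eq:cone-chord}, applied with the index $q'$,
\[
 F_{q'}(N_j,\Sn)\leq\frac{(n+q'-1)\,I_{q'}(N_j)}{\min h_{N_j}},
\]
and the right-hand side is bounded. Moreover,
$\limsup_j S(N_j,\eta)\leq S(M,\eta)=0$ by weak continuity. This proves the
claim.

Let $\phi=M_p^{1/2}(h_{K_+},h_{K_-})$. The functions $\phi/h_{N_j}$ converge
uniformly to $\phi/h_M$, which equals $1$ at the facet normals by
\eqref{eq:facet-means}. The claim therefore implies
\[
 M_p^{1/2}\bigl(\|h_{K_+}/h_{N_j}\|_{p,N_j},\|h_{K_-}/h_{N_j}\|_{p,N_j}\bigr)
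 =\|\phi/h_{N_j}\|_{p,N_j}\longrightarrow1.
\]
Together with \eqref{eq:strict}, this gives
\[
 \limsup_{j\to\infty}\,\min\{\Phi_{N_j}(K_+),\Phi_{N_j}(K_-)\}
 \leq-\frac1d\log\frac{I_q(K_+)}{I_q(M)}<0.
\]
We fix $N=N_j$ with $j$ so large that $\inf\Phi_N<0$.

\textbf{Step 2.} Existence of a minimizer.
Since $N$ is of class $C^\infty_+$, there is $r>0$ such that every
$x\in\partial N$ lies on a ball of radius $r$ contained in $N$. Hence
$\rho_x(u)\geq2r|\langle u,\nu_N(x)\rangle|$ whenever $\rho_x(u)>0$. As
$q-1>-1$, the inner integral in \eqref{eq:chord-measure} is bounded
uniformly in $x$. It follows that $G_N$ has a bounded density on $\Sn$.

Choose a minimizing sequence $K_i$ for $\Phi_N$, normalized by
$\max h_{K_i}=1$. By symmetry, $K_i$ contains a segment $[-v_i,v_i]$ with
$|v_i|=1$, so $h_{K_i}(u)\geq|\langle u,v_i\rangle|$. The function
$u\mapsto\log|\langle u,v\rangle|$ is integrable on the sphere, with an
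integral independent of the unit vector $v$. Therefore
\[
 \|h_{K_i}/h_N\|_{p,N}\geq\|h_{K_i}/h_N\|_{0,N}\geq c_0>0,
\]
with $c_0$ independent of $i$. Since $\Phi_N(K_i)$ is bounded above,
$I_q(K_i)$ stays away from zero. By the Blaschke selection theorem, a
subsequence converges to an origin-symmetric compact convex set $K$ with
$I_q(K)>0$. Thus $K\in\Ke^n$, and $K$ minimizes $\Phi_N$. Since
$\Phi_N(K)<0$, it is not a dilate of $N$.

\textbf{Step 3.} The equation for the minimizer.
Let $f$ be continuous and even on $\Sn$. The body $\Wulff{h_Ke^{\tau f}}$
belongs to $\Ke^n$, and its support function is at most $h_Ke^{\tau f}$.
Hence
\[
 \tau\longmapsto\log\|h_Ke^{\tau f}/h_N\|_{p,N}
 -\frac1d\log I_q\bigl(\Wulff{h_Ke^{\tau f}}\bigr)
\]
has a minimum at $\tau=0$. Differentiating with the help of
\eqref{eq:first-variation}, we obtain
\[
 \frac{\int_{\Sn}f\,(h_K/h_N)^p\dd G_N}{\int_{\Sn}(h_K/h_N)^p\dd G_N}
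 =\int_{\Sn}f\dd G_K.
\]
Both sides are integrals of $f$ against even measures, so these measures
coincide. Dividing by $h_K^p$ shows that $F_{p,q}(K,\cdot)$ is a positive
multiple of $F_{p,q}(N,\cdot)$. Since $d-p>0$, a dilation of $K$ makes this
multiple equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uniqueness}]
For $\lambda=0$ and $\lambda=1$, \eqref{eq:main-bm} is an identity, so
Theorem~\ref{thm:main}\,(i) follows from Proposition~\ref{prop:bm}. For
part~(ii), take $K_\pm$ and $M$ from
Proposition~\ref{prop:counterexample}. The body $M$ is the intersection of
the half-spaces determined by its facets. Hence \eqref{eq:facet-means}
gives
\[
 \tfrac12\mathbin{\cdot}K_++_p\tfrac12\mathbin{\cdot}K_-\subset M.
\]
By monotonicity and \eqref{eq:strict}, the chord integral of this midpoint
is smaller than the common value $I_q(K_+)=I_q(K_-)$, so
\eqref{eq:main-bm} fails. The two parts of Theorem~\ref{thm:uniqueness} are
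Propositions~\ref{prop:unique} and~\ref{prop:nonunique}.
\end{proof}

\noindent\textbf{Declaration on the use of AI.}
The arguments and the text of this paper were produced by an AI system.
They have not been independently refereed.

\end{document}
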